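# Harmonic Value Iteration: Computing Subgame-Perfect Equilibria of Multi-Player Stochastic Games with a Universal Sunspot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time approximation scheme for computing a correlated equilibrium (CE) of an infinite-horizon discounted stochastic game, with incentive constraints imposed after every history. The game may have any number $n$ of agents and any succinct representation. For error $\delta$, the expected running time is polynomial in $(n|S|)^{1/\delta}$, the number of actions, and $1/(1-\gamma)$, where $S$ is the state space and $\gamma$ the discount factor. For every fixed $\delta$, this answers a question of Gan and Majumdar.

The equilibrium uses no punishments and no observation of actions. Play depends only on the current state and on a payoff-irrelevant public Markov chain, a *sunspot*. One explicit chain, a reflected harmonic random walk with a clock, works for all games with given parameters. Adding it therefore makes stationary equilibria, which are PPAD-hard at constant error, computable in polynomial time. In turn-based games the equilibrium is pure and needs no mediator. We also prove that no fully polynomial scheme exists when actions are unobserved: error $n^{-3}$ requires $2^{n^{\Omega(1)}}$ queries. The underlying fixed-point problem in dimension $d$ has query complexity $d^{\Theta(1/\delta)}$.

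## 1 Introduction

> *Life can only be understood backwards; but it must be lived forwards.*
>
> — after Søren Kierkegaard, Journals

In a stochastic game, agents repeatedly choose actions that determine their rewards and the next state. A mediator, or *principal*, may recommend actions to them privately. The recommendations form an approximate CE if no agent gains much by disobeying. We require this after every history, however late or unlikely. In other words, the equilibrium must be *subgame-perfect*.

With a finite horizon, backward induction finds such an equilibrium. With an infinite horizon, it produces values in one order and the agents use them in the opposite order:

$$\text{computed: } y_1\to y_2\to\dots\to y_T,\qquad\qquad \text{played: } y_T\to\dots\to y_2\to y_1\to\ ?$$

The plan eventually runs out. Discounting makes this harmless at the first step, but agents who are near the end may have every reason to deviate.

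There are two familiar remedies. One is to find a fixed point of the backward step, that is, a stationary equilibrium. This is PPAD-hard even for two agents, turn-based play, $\gamma=1/2$ and constant error (Daskalakis et al., 2023). The other is to wait for two iterates to nearly coincide and then play in a cycle. The iterates have $n|S|$ coordinates, so the pigeonhole bound on the wait is exponential.

Gan and Majumdar (2025) iterate on entire sets of values. Their algorithm finds a near-optimal CE, in time exponential in $n$. They ask whether that dependence can be avoided in succinct games if any CE will do, and raise the possibility that the problem is PPAD-complete.

We show that it can be avoided. If each backward step starts from a suitable average of the earlier iterates, then a polynomially long run always contains a segment that can be closed into a *random walk*.

### 1.1 Our Results

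**A Universal Sunspot.** Our main result is Theorem 6. There is a Markov chain with $(2n|S|)^{O(1/\delta)}/(1-\gamma)$ states, depending only on $n$, $|S|$, $\gamma$ and $\delta$, with the following property. Every game with these parameters has a subgame-perfect $\delta$-equilibrium whose recommendations depend only on the states of the game and of the chain. The equilibrium is computable in time polynomial in the size of the chain and the number of actions.

- The exponent does not depend on the discount factor.
- Nobody needs to observe anybody's actions, so the result applies under imperfect, private or absent monitoring.
- In turn-based games the result is a pure subgame-perfect $\delta$-Nash equilibrium of the game with the public signal.
- Hiding the signal gives a $\delta$-CE in the exact sense of Gan and Majumdar (Corollary 7).

**No Fully Polynomial Scheme.** If the principal does not observe actions, then exponential dependence on a power of $1/\delta$ is unavoidable. This holds with three states and $\gamma=1/2$, and for arbitrary history-dependent policies (Theorem 2). The bound is unconditional in the query model. For games given by circuits we obtain cryptographic hardness.

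**A Tight Bound for Arbitrary Maps.** For any map $F:[0,1]^d\to[0,1]^d$, continuous or not, our algorithm finds a set $W$ that lies within distance $\xi$ of the convex hull of $F(W)$. It uses $d^{O(1/\xi)}$ evaluations, and this exponent is optimal up to a constant factor (Theorem 8).

### 1.2 Related Work

**Stationary and Truncated Equilibria.** Daskalakis et al. (2023) and Jin et al. (2023) prove hardness for stationary equilibria, and Farina et al. (2026) extend it to single-controller games. The efficient non-stationary algorithms in the first two papers truncate the horizon. They can handle every initial state, but give no guarantee at late histories. Kearns et al. (2000) show that value iteration need not converge in general-sum games. Zinkevich et al. (2005) propose playing its cycles.

**Value Sets.** Self-generating sets of payoffs are due to Abreu et al. (1990). Murray and Gordon (2007) and Gan and Majumdar (2025) compute the largest one. For turn-based games, the latter also give an algorithm polynomial in $n$, with an exponent that grows at least linearly in $1/(1-\gamma)$. These algorithms optimize over equilibria. Ours finds one small self-generating set and does not optimize.

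**Sunspots.** Extrinsic randomness is a classical device in equilibrium theory (Cass and Shell, 1983; Duffie et al., 1994). It is related to the autonomous correlation devices of Solan and Vieille (2002). Here its role is computational.

**Calibration.** We take harmonic averaging from Fishelson and Mohri (2026), along with its analysis through the $\ell_q$ norm of the discrete Hilbert transform for $q\approx\log d$. They use it to calibrate $d$-dimensional forecasts in $d^{O(1/\epsilon)}$ rounds. Calibration bounds an *average* error over the whole run. Subgame perfection needs a set of iterates in which *every* member is justified by members of the same set. Lemma 5 supplies this, using the classical rising-sun argument and Cotlar's averaging argument.

**Lower Bounds.** We reduce from Sink-of-Verifiable-Line and store checkpoints along the line, as in Abbot et al. (2004) and Bitansky et al. (2015). Our checkpoints follow the interval pattern of a Fenwick tree and are encoded so that they survive mixing. Anagnostides et al. (2026) connect the hardness of CEs to "fixed sets". We include the lower bound of Theorem 8 to show that our method is tight, and claim no priority for it over that work.

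## 2 Preliminaries

A game has $n$ agents, a finite state space $S$ with initial state $s_{\rm init}$, a finite action set $A$ for each agent, and a discount factor $\gamma\in[0,1)$. A joint action $\mathbf a\in A^n$ at state $s$ gives agent $i$ a reward $r_i(s,\mathbf a)\in[0,1-\gamma]$. The next state is drawn from $p(\cdot\mid s,\mathbf a)$. All discounted values thus lie in $[0,1]$. This is the model of Gan and Majumdar (2025), with rewards shifted by a constant and the principal's own action fixed.

The game is *succinct*: a query $(s,\mathbf a)$ returns the rewards and transition probabilities as rationals. Running times suppress a polynomial in the cost of a query and the bit length of the parameters. We write $\mathbf a\oplus_i b$ for $\mathbf a$ with its $i$-th entry replaced by $b$. A game is *$c$-turn-based* if, at each state, rewards and transitions depend on the actions of at most $c$ agents. It is *turn-based* if $c=1$.

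### 2.1 Correlated Equilibria and Blind Policies

A history $\sigma=(s^1,\mathbf a^1,\mathbf b^1;\dots;s^t,\mathbf a^t,\mathbf b^t)$ lists states, recommended actions and played actions. A policy $\pi$ assigns a distribution $\pi(\sigma;s)$ on $A^n$ to each history and current state. It is *blind* if it does not depend on the played actions $\mathbf b^1,\dots,\mathbf b^t$.

A deviation plan $\rho$ of agent $i$ chooses an action from the history, the state and the agent's current recommendation. Let $Q_i^{\pi,\rho}(\sigma;s,\mathbf a)$ be the agent's expected discounted reward from the current step onward, when $\mathbf a$ is recommended now, agent $i$ follows $\rho$, and the others obey. We write $Q_i^\pi$ when everyone obeys.

**Definition 1 ($\delta$-CE; Gan and Majumdar, 2025).** A policy $\pi$ is a *$\delta$-CE* if, for all $i$, $\rho$, $(\sigma;s)$ and $a\in A$,

$$\sum_{\mathbf a:\,a_i=a}\pi(\mathbf a\mid\sigma;s)\,\big(Q_i^{\pi,\rho}(\sigma;s,\mathbf a)-Q_i^{\pi}(\sigma;s,\mathbf a)\big)\le\delta. \tag{1}$$

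### 2.2 Sunspot Equilibria

A *sunspot* is a finite Markov chain $(\Omega,P)$ that moves once per step, independently of the game. Its current state is public.

**Definition 2 ($\delta$-sunspot equilibrium).** Let $\mu:\Omega\times S\to\Delta(A^n)$, and draw recommendations from $\mu(\omega,s)$ whenever the sunspot is at $\omega$ and the game is at $s$. Then $\mu$ is a *$\delta$-sunspot equilibrium* if, from every initial pair $(\omega,s)$, no agent gains more than $\delta$ by deviating. A deviation may last forever, and may depend on the entire past, the current pair, and the agent's current recommendation.

A sunspot that is drawn independently at each step cannot remove the PPAD-hardness, because averaging over it gives a stationary equilibrium. The sunspot has to have memory.

**Proposition 1.** *Every $\delta$-sunspot equilibrium $\mu$ yields a blind $\delta$-CE $\pi$. Each $\pi(\sigma;s)$ is computable in time polynomial in $|\sigma|$ and the sizes of $P$ and $\mu$.*

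All proofs are in Appendix A.

## 3 Hardness at Inverse-Polynomial Accuracy

We first show that a polynomial dependence on $1/\delta$ is impossible for blind policies, and hence for sunspot equilibria.

An instance of *Sink-of-Verifiable-Line* (SVL) consists of strings $u_0,\dots,u_L\in\{0,1\}^\kappa$. We are given $L$ in binary, $u_0$, and a procedure $\mathrm{Next}(j,u)$. The procedure returns $u_{\min(j+1,L)}$ if $u=u_j$, and $\bot$ otherwise. The task is to find $u_L$. When Next is a circuit, SVL has no polynomial-time algorithm, assuming sub-exponentially secure indistinguishability obfuscation and injective one-way functions (Bitansky et al., 2015).

**Theorem 2.** *Consider games with $n$ agents, two actions, three states and $\gamma=1/2$. Consider the task of producing, with probability at least $2/3$, the first distribution $\pi(\varnothing;s_{\rm init})$ of a blind $n^{-3}$-CE.*

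1. *For infinitely many $n$, the task requires $2^{\Omega(n^{1/8})}$ queries.*
2. *For games given by circuits, SVL reduces to the task in randomized polynomial time.*

In the reduction, two teams move alternately. Each agent's best action reveals whether that agent expects a reward at the next step. The reward function decodes these expectations as a position on the line, and pays the other team according to the following position. Hence today's position is ahead of tomorrow's, unless it is already the end of the line. Since there is always a tomorrow, play must begin at the end of the line.

The difficulty is that the principal may randomize, so that the agents expect a mixture of many positions. The following encoding advances from any such mixture.

**Lemma 3.** *Fix an SVL instance and integers $B\ge2$ and $k,\ell\ge1$ with $L<B^k$. There are an integer $M$ with $\ell<M=O(\ell kB(\kappa+k\log B))$, a set $D$ of size $M^2$, subsets $C_j,E_j\subseteq D$ for $0\le j\le L$, and a map $\iota:2^D\to\{0,\dots,L\}$ such that:*

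- *(a) $|C_j|=M$ and $|E_j|\le kBM$.*
- *(b) For each $\alpha\in\{0,\dots,L\}$ there is a set $J_\alpha\subseteq\{\alpha,\dots,L\}$ of size at most $k$ such that every $E_i$ with $i\ge\alpha$ contains some $C_j$ with $j\in J_\alpha$.*
- *(c) If $|Z|\le\ell M$ and $|Z\cap C_j|\ge M/2$, then $\iota(Z)\ge\min(j+1,L)$.*
- *(d) Given $Z$, one can compute $\iota(Z)$, $u_{\iota(Z)}$ and $E_{\iota(Z)}$ with $\mathrm{poly}(M)$ operations and calls to* Next.

## 4 Polynomial-Time Algorithm for Any Number of Agents

Fix $\delta\in(0,1)$ and set

$$d=n|S|,\qquad H=\Big\lceil\frac1{1-\gamma}\Big\rceil,\qquad \xi=\frac\delta8,\qquad \eta=\Big\lceil\frac4{\delta(1-\gamma)}\Big\rceil^{-1}.$$

Then $\gamma^H\le1/2$. A vector in $[0,1]^d$ assigns a value to each agent at each state.

### 4.1 Self-Generating Blocks

In a one-shot game with payoffs $u_i\in[0,1]$, a distribution on $A^n$ is an *$\eta$-CE* if

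$$\mathbb E\big[u_i(\mathbf a\oplus_i f(a_i))-u_i(\mathbf a)\big]\le\eta\qquad\text{for all } i \text{ and all } f:A\to A.$$

If all agents run no-swap-regret algorithms for $\mathrm{poly}(n,|A|,1/\eta)$ rounds, their empirical play is an $\eta$-CE with probability at least $1/2$ (Hart and Mas-Colell, 2000; Blum and Mansour, 2007). The condition can be checked exactly. Repeating until it holds gives an always-correct solver with polynomial expected time and polynomial support.

The procedure $\mathrm{Block}(x)$ performs $H$ steps of backward induction from $U_H=x\in[0,1]^d$. For $h=H-1,\dots,0$ and each $s\in S$, it does the following.

1. Form the one-shot game with payoffs $u_i(\mathbf a)=r_i(s,\mathbf a)+\gamma\sum_{s'}p(s'\mid s,\mathbf a)\,U_{h+1}(i,s')$.
2. Compute an $\eta$-CE $\mu_h(s)$ of this game.
3. Set $U_h(i,s)$ to $\mathbb E_{\mu_h(s)}u_i$, rounded down to a multiple of $\eta$.

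We call $x$ the *forecast* of the block and $y=U_0\in[0,1]^d$ its *outcome*. We assume nothing about which stage equilibria are selected. In particular, $y$ need not be continuous in $x$.

**Definition 3.** Blocks $(x_j,y_j)_{j\in J}$ are *$\xi$-self-generating* under a stochastic matrix $R$ on $J$ if

$$\Big\|x_j-\sum_{j'}R(j'\mid j)\,y_{j'}\Big\|_\infty\le\xi\qquad\text{for every } j\in J.$$

The matrix $R$ defines a sunspot on $J\times\{0,\dots,H-1\}$. It moves from $(j,h)$ to $(j,h+1)$ if $h<H-1$. From $(j,H-1)$ it moves to $(j',0)$ with probability $R(j'\mid j)$.

**Lemma 4.** *Suppose the blocks are $\xi$-self-generating under $R$. Let $\mu((j,h),s)$ be the distribution $\mu_h(s)$ of block $j$. Then $\mu$ is a $\delta$-sunspot equilibrium.*

The forecast error is incurred only once every $H$ steps, so its discounted total is $O(\xi)$. This is why $\gamma$ does not enter the exponent of the running time.

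### 4.2 Harmonic Value Iteration

Let

$$q=\lceil\log_2d\rceil+2,\qquad m=2^{\lceil18q/\xi\rceil},\qquad \Lambda=\sum_{k=1}^m\frac1k .$$

Then $\Lambda\ge\ln m\ge12q/\xi$ and $m=(2d)^{O(1/\xi)}$.

The *reflected harmonic walk* $R^\star$ on $\{0,\dots,m\}$ draws $k\in\{1,\dots,m\}$ with probability $1/(k\Lambda)$ and moves

$$j\ \longmapsto\ |j-k|.$$

> **Algorithm 1: Harmonic value iteration**
>
> 1. Set $y_t=0$ for $t\le0$.
> 2. For $t=1,\dots,4m$, let $y_t$ be the outcome of $\mathrm{Block}(x_t)$, where
> $$x_t=\frac1\Lambda\sum_{k=1}^m\frac{y_{t-k}}k. \tag{2}$$
> 3. Try each $\tau\in\{m+1,\dots,2m\}$. Return the blocks $(x_{\tau+j},y_{\tau+j})_{j=0}^m$ for the first $\tau$ at which they are $\xi$-self-generating under $R^\star$.

By (2), the forecast of block $t$ would be exactly right if play continued with block $t-k$ for a harmonically distributed $k$. That walk moves into the past and runs out of blocks. The algorithm places a mirror at time $\tau$, and a jump to $\tau-l$ is redirected to $\tau+l$. The key lemma says that some position of the mirror changes every forecast by very little.

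**Lemma 5 (Reflection).** *Let $y_1,\dots,y_{4m}\in[0,1]^d$ be arbitrary, and define $x_t$ by (2). There is a $\tau\in\{m+1,\dots,2m\}$ such that, for every $j\in\{0,\dots,m\}$,*

$$\Big\|x_{\tau+j}-\frac1\Lambda\sum_{k=1}^m\frac{y_{\tau+|j-k|}}k\Big\|_\infty\le\frac{12q}\Lambda\le\xi .$$

The harmonic sum of the past and the harmonic sum of the future each have total weight about $\ln m$. Their difference is a Hilbert transform, and at a typical time it is only $O(\log d)$ in all coordinates at once. We choose $\tau$ so that this difference is small on average over *every* interval starting at $\tau$. Averaging over $[\tau,\tau+j]$ then controls the error at $\tau+j$, even if that time is itself atypical.

### 4.3 Computing a $\delta$-Sunspot Equilibrium

Lemma 5 holds for every sequence, so it holds for the one produced by Algorithm 1. Together with Lemma 4, it gives the main result.

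**Theorem 6.** *For all $n$, $|S|$, $\gamma$ and $\delta\in(0,1)$, the sunspot defined by $R^\star$ has*

$$N=(m+1)H=\frac{(2n|S|)^{O(1/\delta)}}{1-\gamma}$$

*states. For every game with these parameters, Algorithm 1 returns a $\delta$-sunspot equilibrium for this sunspot. The output is always correct, and the expected running time is $\mathrm{poly}(N,|A|)$. Moreover:*

1. *For $c$-turn-based games with $c$ constant, the algorithm can be made deterministic.*
2. *If $|A|$ is also constant, every $\mu(\omega,s)$ can be made a product distribution.*
3. *For turn-based games with any number of actions, every $\mu(\omega,s)$ can be made pure.*

In the last two cases the agents need no mediator, since they can read their strategies from the public pair $(\omega,s)$. Proposition 1 now gives the following.

**Corollary 7.** *Every succinct stochastic game has a blind $\delta$-CE $\pi$ that can be computed as follows. After preprocessing in expected time $\mathrm{poly}\big((2n|S|)^{1/\delta},|A|,1/(1-\gamma)\big)$, each $\pi(\sigma;s)$ is computable in time polynomial in the same quantities and $|\sigma|$.*

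## 5 Beyond Games: Arbitrary Maps

Algorithm 1 uses Block only as a black box. Given any $F:[0,1]^d\to[0,1]^d$, call a nonempty finite set $W\subseteq[0,1]^d$ *$\xi$-self-generating for $F$* if each of its points is within $\ell_\infty$ distance $\xi$ of $\operatorname{conv}F(W)$. Equivalently, there is a Markov chain $(X_t)$ on $W$ that satisfies the rational-expectations condition

$$\big\|X_t-\mathbb E[F(X_{t+1})\mid X_t]\big\|_\infty\le\xi$$

at every state.

A singleton $W$ is an approximate fixed point. Finding one takes exponentially many queries in $d$, even for Lipschitz maps (Hirsch et al., 1989). Allowing a Markov chain reduces this to a polynomial, whose degree we can determine.

**Theorem 8.** *A $\xi$-self-generating set for any $F$ can be found deterministically with $(2d)^{O(1/\xi)}$ evaluations of $F$. Conversely, let $\xi$ be sufficiently small and $d\ge\xi^{-15}$. Then any randomized algorithm that, for every $F$, finds even one point of such a set with probability at least $2/3$ needs $d^{\Omega(1/\xi)}$ evaluations.*

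## 6 Conclusion and Discussions

At every fixed accuracy, subgame-perfect CEs can be computed in time polynomial in the number of agents, the number of states and the effective horizon. The only memory needed is one public Markov chain, chosen before the rewards and transitions are known.

The results have three limits. The constant in the exponent is large, and we have not optimized it. Theorem 2 concerns blind policies and gives no lower bound for a principal who can punish observed deviations. Finally, Theorem 8 shows that the exponent $1/\delta$ is optimal for arbitrary maps, but not for games. We do not know whether sunspot equilibria of games can be found in time $f(\delta)\cdot\mathrm{poly}(n,|S|,|A|,1/(1-\gamma))$ for some function $f$.

## A Omitted Proofs

### A.1 Proofs in Section 2

**Proof of Proposition 1.** Fix $\omega^0\in\Omega$. We define a belief $\beta_\sigma\in\Delta(\Omega)$ for each history. Let $\beta_\varnothing$ be the point mass at $\omega^0$, and let

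$$\beta_{(\sigma;s,\mathbf a,\mathbf b)}(\omega')\ \propto\ \sum_\omega\beta_\sigma(\omega)\,\mu(\mathbf a\mid\omega,s)\,P(\omega'\mid\omega).$$

If the right side vanishes identically, use the point mass at $\omega^0$. Set $\pi(\sigma;s)=\sum_\omega\beta_\sigma(\omega)\mu(\omega,s)$. This policy is blind. An unnormalized belief is obtained from at most $|\sigma|$ rational matrix multiplications, which gives the time bound.

Fix $(\sigma;s)$ and a deviation plan, and run the sunspot process from $s$ and $\omega\sim\beta_\sigma$. Given the history and the recommendation, the played actions and the next state carry no further information about the sunspot. By induction and Bayes' rule, the beliefs above are therefore its successive conditional laws. So future states, recommendations and actions have the same joint law in this process as under $\pi$.

The left side of (1) is the gain from the plan that follows $\rho$ if the current recommendation is $a$, and otherwise obeys forever. By Definition 2, this plan gains at most $\delta$ from each initial $\omega$. Averaging over $\beta_\sigma$ proves (1). ∎

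### A.2 Proofs in Section 3

**Claim 1.** *Let $u_1,\dots,u_L$ be independent and uniform, with $\kappa=\lceil\log_2L\rceil+2$. An algorithm making fewer than $L$ calls to* Next *finds $u_L$ with probability at most $1/4$.*

*Proof.* Modify the oracle so that it answers the $t$-th call $(j,u)$ with $\bot$ whenever $j\ge t$. The first $t-1$ answers then depend only on $u_0,\dots,u_{t-1}$ and the algorithm's coins. So the $t$-th call is independent of $u_t,\dots,u_L$, and its modified answer differs from the true one with probability at most $2^{-\kappa}$. Likewise, the output in the modified experiment is independent of $u_L$. The success probability with the true oracle is thus at most $L2^{-\kappa}\le1/4$. ∎

**Proof of Lemma 3.**

*Intervals.* Let $I_0=[0,B^k)$. For $1\le j\le L$, let $h(j)\le k-1$ be the largest $h$ such that $B^h$ divides $j$. Let $I_j$ be the integer interval that starts at $j$ and stops just before the next multiple of $B^{h(j)+1}$. These intervals have three properties.

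1. Each $i$ lies in at most $1+k(B-1)\le kB$ intervals. Indeed, if $i\in I_j$ and $h(j)=h$, then $j$ is one of $B-1$ multiples of $B^h$ in the aligned segment of length $B^{h+1}$ containing $i$.
2. If $j\in I_{j'}$, then $I_j\subseteq I_{j'}$. This is clear for $j'=0$. Otherwise $I_{j'}$ contains no multiple of $B^{h(j')+1}$, so $h(j)\le h(j')$.
3. The range $[\alpha,L]$ is covered by at most $k$ intervals $I_j$ with $\alpha\le j\le L$. For $\alpha=0$, take $I_0$. Otherwise start with $I_\alpha$ and repeatedly take the interval of the first uncovered index. The value of $h$ increases each time.

*Encoding.* Let $\mathrm{rec}(i)$ be the list of pairs $(j,u_j)$ with $i\in I_j$, in increasing order of $j$. Its last pair is $(i,u_i)$. By property 1, it can be written as a bit string of a fixed length $\Delta=O(kB(\kappa+k\log B))$.

Choose a prime $M\in(4\Delta\ell,8\Delta\ell]$ and let $D=\mathbb F_M^2$. Read the bits of $\mathrm{rec}(j)$ as the coefficients of a polynomial over $\mathbb F_M$ of degree less than $\Delta$. Let $C_j$ be the graph of this polynomial, and let

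$$E_i=\bigcup_{j:\,i\in I_j}C_j.$$

Properties 1 and 3 give (a) and (b).

*Decoding.* We use the following result of Guruswami and Sudan (1999). Given $Z\subseteq\mathbb F_M^2$ and $t>\sqrt{\Delta|Z|}$, one can list in time $\mathrm{poly}(M)$ all polynomials of degree at most $\Delta$ whose graphs contain at least $t$ points of $Z$.

If $|Z|>\ell M$, set $\iota(Z)=0$. Otherwise apply this result with $t=M/2$, which is allowed because $M>4\Delta\ell$. Keep a listed polynomial if it encodes a list with the same indices as some $\mathrm{rec}(j)$, and Next returns a value other than $\bot$ on all its pairs. The survivors are exactly the records $\mathrm{rec}(j)$ with $|Z\cap C_j|\ge M/2$. Set $\iota(Z)=\min(j+1,L)$ for the largest surviving $j$, and $\iota(Z)=0$ if there is none. This gives (c).

For (d), note that $\mathrm{rec}(0)$ is known. Every pair of $\mathrm{rec}(j+1)$ except the last occurs in $\mathrm{rec}(j)$, and Next supplies the last. So we can compute $\mathrm{rec}(i)$ for $i=\iota(Z)$. By property 2, it contains $\mathrm{rec}(j)$ for every $j$ with $i\in I_j$. Hence we can compute $u_i$ and $E_i$. ∎

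**Proof of Theorem 2.** Given an SVL instance, apply Lemma 3 with $B=2$, $k=\lceil\log_2(L+1)\rceil$ and $\ell=512k^2$. In this proof, let

$$d=|D|=M^2,\qquad\theta=\frac1{32k},\qquad\lambda=\frac1{d^2}.$$

Note that $1/d\le\theta$.

*The game.* There are $n=2d$ agents $(c,z)\in\{0,1\}\times D$, each with actions $\{0,1\}$. The states are $s_0=s_{\rm init}$, $s_1$, and an absorbing state with zero rewards. At $s_c$, let $Z$ be the set of $z$ such that agent $(c,z)$ plays $1$.

- Agent $(c,z)$ receives $\lambda\theta/4$ if $z\notin Z$, and $0$ otherwise.
- Agent $(1-c,z)$ receives $1/2$ if $z\in E_{\iota(Z)}$, and $0$ otherwise.
- The game moves to $s_{1-c}$ with probability $\lambda|Z|\le1/d$, and is absorbed otherwise.

By Lemma 3(d), each query can be answered with $\mathrm{poly}(M)$ operations and calls to Next.

Let $\pi$ be a blind $\delta$-CE with $\delta=n^{-3}$. From now on, $Z$ denotes the set determined by the recommended joint action. We prove by induction on $\alpha\le L$ that

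$$\Pr[\iota(Z)\ge\alpha]\ge\tfrac12\qquad\text{at every }(\sigma;s_c). \tag{3}$$

The case $\alpha=0$ is trivial. Assume (3) for some $\alpha<L$, and fix $(\sigma;s_c)$.

*Incentives.* Suppose $\mathbf a$ is recommended and the game moves to $s_{1-c}$. Since $\pi$ is blind, the continuation does not depend on which actions were played. Let $Z'$ be the set recommended at that next step, and let $f_z(\mathbf a)=\Pr[z\in E_{\iota(Z')}\mid\mathbf a]$. Let $v_z(\mathbf a)$ be the value of agent $(c,z)$ from that step onward, when all agents obey. The game survives that step with probability at most $1/d$, so

$$f_z\le2v_z\le f_z+1/d.$$

For agent $(c,z)$, playing $1$ instead of $0$ now, and obeying afterwards, changes the value by

$$\gamma\lambda v_z-\frac{\lambda\theta}4=\frac\lambda4(2v_z-\theta).$$

Since $4\delta/\lambda\le1/d$, applying (1) to the recommendations $0$ and $1$ gives

$$\mathbb E\big[\mathbf 1\{z\notin Z\}f_z\big]\le\theta+1/d\le2\theta,\qquad\quad\theta\Pr[z\in Z]\le\mathbb Ef_z+2/d. \tag{4}$$

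*The set $Z$ is usually small.* Sum the second inequality in (4) over $z$ and use Lemma 3(a). This gives $\theta\,\mathbb E|Z|\le2kM+2\le4kM$, so $\mathbb E|Z|\le\ell M/4$. By Markov's inequality, $\Pr[|Z|>\ell M]\le1/4$.

*The set $Z$ usually contains half of a codeword.* Let

$$X=\sum_{j\in J_\alpha}\ \sum_{z\in C_j\setminus Z}f_z(\mathbf a).$$

The first inequality in (4) gives $\mathbb EX\le2\theta kM=M/16$. Suppose $|Z\cap C_j|<M/2$ for all $j\in J_\alpha$. Then Lemma 3(b) and the induction hypothesis give

$$X\ge\frac M2\sum_{j\in J_\alpha}\Pr[C_j\subseteq E_{\iota(Z')}\mid\mathbf a]\ge\frac M2\Pr[\iota(Z')\ge\alpha\mid\mathbf a]\ge\frac M4 .$$

So this event has probability at most $1/4$.

With probability at least $1/2$, neither bad event occurs. Lemma 3(c) then gives $\iota(Z)\ge\alpha+1$, which completes the induction.

*Conclusion.* By (3) with $\alpha=L$, one sample from $\pi(\varnothing;s_{\rm init})$ reveals $u_L$ with probability at least $1/2$. An algorithm for the task therefore solves SVL with probability at least $1/3$. Solutions can be verified with Next, so this probability can be amplified. This proves part 2.

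For part 1, take $L=2^k-1$ and the random instance of Claim 1. Then $M=O(k^4)$ and $n=O(k^8)$. Since $1/3>1/4$, the number of queries is at least $2^k/\mathrm{poly}(k)=2^{\Omega(n^{1/8})}$. ∎

### A.3 Proofs in Section 4

**Proof of Lemma 4.** Fix an agent $i$. For $\omega=(j,h)$, let $U(\omega,s)$ be the number $U_h(i,s)$ computed in block $j$, and let $u$ be the agent's payoff function in the corresponding one-shot game. Let $\varepsilon(\omega)=\xi$ if $h=H-1$, and $\varepsilon(\omega)=0$ otherwise. Define

$$\bar u(\mathbf a)=r_i(s,\mathbf a)+\gamma\sum_{\omega',s'}P(\omega'\mid\omega)\,p(s'\mid s,\mathbf a)\,U(\omega',s').$$

For $h<H-1$ we have $\bar u=u$. For $h=H-1$, self-generation gives $|\bar u-u|\le\xi$. So $|\bar u-u|\le\varepsilon(\omega)$ in both cases.

Let $\mathbf a\sim\mu(\omega,s)$. By the rounding rule, $U(\omega,s)\le\mathbb Eu(\mathbf a)\le U(\omega,s)+\eta$. Together with the $\eta$-CE property, this gives

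$$\mathbb E\,\bar u(\mathbf a)\ge U(\omega,s)-\varepsilon(\omega),\qquad \mathbb E\,\bar u(\mathbf a\oplus_if(a_i))\le U(\omega,s)+2\eta+\varepsilon(\omega) \tag{5}$$

for every $f:A\to A$.

Start from any $(\omega_0,s_0)$. The error $\varepsilon(\omega_t)$ is nonzero once every $H$ steps, so

$$\sum_{t\ge0}\gamma^t\varepsilon(\omega_t)\le\frac\xi{1-\gamma^H}\le2\xi.$$

Conditional on the past, the current pair and the deviator's coins, a deviation acts at step $t$ as some map $f:A\to A$. So (5) applies at every step. Multiply it by $\gamma^t$, take expectations, and sum over $t$. The terms in $U$ telescope, since $U$ is bounded.

It follows that obedience earns at least $U(\omega_0,s_0)-2\xi$, while any deviation earns at most $U(\omega_0,s_0)+2\xi+2\eta/(1-\gamma)$. The gain is at most $4\xi+2\eta/(1-\gamma)\le\delta$. ∎

**Proof of Lemma 5.** Put $y_t=0$ for $t\notin[1,4m]$. Let $w(k)=1/k$ for $1\le k\le m$, and $w(k)=0$ for $k>m$. Define

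$$g(t)=\sum_{k\ge1}w(k)(y_{t-k}-y_{t+k}),\qquad K=8q+4 .$$

*Step 1: $g$ is small on average.* Bañuelos and Kwaśnicki (2019) prove that, for $q\ge2$, the operator that maps a real sequence $(z_t)$ to $\big(\sum_{t'\ne t}z_{t'}/(t-t')\big)_t$ has norm $\pi\cot(\pi/(2q))\le2q$ on $\ell_q(\mathbb Z)$. Let $\hat g(t)=\sum_{t'\ne t}y_{t'}/(t-t')$. Applying their bound to each of the $d$ coordinates gives

$$\sum_t\|\hat g(t)\|_\infty^q\le d\,(2q)^q\cdot4m .$$

By Jensen's inequality, the mean of $\|\hat g(t)\|_\infty$ over the $2m$ times $t\in[m+1,3m]$ is at most $2q(2d)^{1/q}\le4q$.

For such $t$, fewer than $2m$ indices $t'\in[1,4m]$ satisfy $|t-t'|>m$, and each has a coefficient of absolute value less than $1/m$ in $\hat g(t)$. Hence $\|g(t)-\hat g(t)\|_\infty\le2$, and

$$\sum_{t=m+1}^{3m}\|g(t)\|_\infty\le2m(4q+2)=Km. \tag{6}$$

*Step 2: choosing $\tau$.* We claim that some $\tau\in[m+1,2m]$ satisfies

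$$\frac1{j+1}\sum_{t=\tau}^{\tau+j}\|g(t)\|_\infty\le K\qquad\text{for all }0\le j<m. \tag{7}$$

Otherwise, every point of $[m+1,2m]$ begins an interval of length at most $m$ on which the mean exceeds $K$. Starting at $m+1$, lay such intervals end to end until $2m$ is covered. They are disjoint, lie in $[m+1,3m]$, and have total length at least $m$. This contradicts (6).

*Step 3: the error at $\tau+j$.* In the difference to be bounded, the terms with $k\le j$ cancel. Writing $k=j+l$ for the others, the difference equals $e/\Lambda$, where

$$e=\sum_{l\ge1}w(j+l)(y_{\tau-l}-y_{\tau+l}).$$

For $j=m$ this is zero, so assume $j<m$.

Let $\bar g$ be the mean of $g$ on $[\tau,\tau+j]$. By (7), $\|\bar g\|_\infty\le K$. For $0\le r\le j$, split $g(\tau+r)$ into the terms with indices before, inside and after this interval. With $\Lambda_r=\sum_{k=1}^rw(k)$, this gives

$$\bar g=\sum_{l\ge1}c_l\,(y_{\tau-l}-y_{\tau+j+l})+\frac1{j+1}\sum_{r=0}^j(\Lambda_{j-r}-\Lambda_r)\,y_{\tau+r},\qquad c_l=\frac1{j+1}\sum_{r=0}^jw(r+l). \tag{8}$$

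We use the following identity twice:

$$\frac1{j+1}\sum_{r=0}^j(\Lambda_j-\Lambda_r)=\frac1{j+1}\sum_{k=1}^jk\,w(k)=\frac j{j+1}\le1. \tag{9}$$

First, $\Lambda_{j-r}-\Lambda_r=(\Lambda_j-\Lambda_r)-(\Lambda_j-\Lambda_{j-r})$. By (9), the second sum in (8), with its factor $1/(j+1)$, is therefore a difference of two vectors in $[0,1]^d$. Its norm is at most $1$.

Second, $c_l\ge w(j+l)$ because $w$ is non-increasing, and $\sum_l(c_l-w(j+l))$ equals the left side of (9). Replacing $c_l$ by $w(j+l)$ thus changes the first sum in (8) by at most $1$ in norm. Consequently,

$$e'=\sum_{l\ge1}w(j+l)(y_{\tau-l}-y_{\tau+j+l})\qquad\text{satisfies}\qquad\|e'\|_\infty\le K+2 .$$

Finally,

$$e-e'=\sum_{l>j}\big(w(l)-w(j+l)\big)y_{\tau+l}-\sum_{l=1}^jw(j+l)\,y_{\tau+l}.$$

Both sums have nonnegative coefficients with total $\sum_{k=j+1}^{2j}w(k)\le1$. So both lie in $[0,1]^d$, and $\|e-e'\|_\infty\le1$. Since $q\ge2$,

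$$\|e\|_\infty\le K+3=8q+7\le12q. \qquad∎$$

**Proof of Theorem 6.** All forecasts and outcomes lie in $[0,1]^d$. By Lemma 5, step 3 of Algorithm 1 succeeds whatever stage equilibria were selected. By Lemma 4, the output is a $\delta$-sunspot equilibrium. The sunspot depends only on $m$ and $H$.

The algorithm solves $4mH|S|$ one-shot games, each in expected time $\mathrm{poly}(n,|A|,1/\eta)$ times the cost of evaluating a payoff. Outcomes are multiples of $\eta$, so forecasts have $\mathrm{poly}(m,\log(1/\eta))$ bits. Step 3 checks $m(m+1)d$ explicit rational conditions. Each of $n$, $|S|$ and $1/\eta$ is at most $\mathrm{poly}(N)$, so the total expected time is $\mathrm{poly}(N,|A|)$.

The three special cases change only the stage solver. Fix the actions of the agents who do not affect the current state.

1. A stage CE is a solution of a linear program with at most $|A|^c$ variables.
2. Expected payoffs are Lipschitz in the mixed strategies. Rounding a Nash equilibrium to a grid of mesh $\Theta(\eta/(c|A|))$ therefore gives an $\eta$-Nash equilibrium, which is a product $\eta$-CE. For constant $c$ and $|A|$, the grid has $\mathrm{poly}(1/\eta)$ points and can be searched.
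3. A best action of the single acting agent is a pure stage CE. ∎

### A.4 Proofs in Section 5

**Proof of Theorem 8.** For the upper bound, run Algorithm 1 with $y_t=F(x_t)$. By Lemma 5, $W=\{x_\tau,\dots,x_{\tau+m}\}$ is $\xi$-self-generating. The algorithm makes $4m=(2d)^{O(1/\xi)}$ evaluations.

For the lower bound, set

$$k=\lfloor1/(4\xi)\rfloor,\qquad B=\lfloor d^{1/15}\rfloor\ge k,\qquad L=B^k-1,\qquad\ell=4k^2B.$$

Apply Lemma 3 to the random instance of Claim 1. Then $M=O(k^4B^2\log B)=O(B^6\log B)$. For small $\xi$ the integer $B$ is large, so $|D|=M^2\le d$. Identify $D$ with a subset of the coordinates, and define

$$Z(x)=\{z\in D:x_z\ge1/(2k)\},\qquad F(x)=\mathbf 1_{E_{\iota(Z(x))}}.$$

Let $W$ be $\xi$-self-generating for $F$, and let $\alpha=\min_{x\in W}\iota(Z(x))$. Each $x\in W$ is within $\xi\le1/(4k)$ of a convex combination $\bar x$ of vectors $\mathbf 1_{E_i}$ with $i\ge\alpha$.

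By Lemma 3(b), there is a $j\ge\alpha$ such that $\bar x\ge1/k$ on all of $C_j$. Hence $C_j\subseteq Z(x)$. Also $\bar x\ge1/(4k)$ on $Z(x)$, while $\|\bar x\|_1\le kBM$ by Lemma 3(a). Hence $|Z(x)|\le4k^2BM=\ell M$.

Lemma 3(c) now gives $\iota(Z(x))\ge\min(\alpha+1,L)$ for every $x\in W$. By the definition of $\alpha$, this forces $\alpha=L$. So every point of $W$ reveals $u_L$.

Each evaluation of $F$, and the final decoding, uses $B^{O(1)}$ calls to Next. By Claim 1, at least $B^{k-O(1)}=d^{\Omega(1/\xi)}$ evaluations are necessary. ∎
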